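# Multiprocessor Scheduling under Overload: The Asymptotically Optimal Ratio and Ratio Two at Uniform Density

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online preemptive scheduling with deadlines on $m$ identical processors. A job pays only if it is completed, and its value per unit of processing lies in $[1,k]$. Koren and Shasha (1994) proved that every deterministic algorithm has ratio at least $m(k^{1/m}-1)$, and left a gap to the guarantee of their algorithm. For many processors, the two bounds grow as $\ln k$ and $2\ln k$. We show that the lower bound is asymptotically exact: the optimal ratio is
$$\bigl(1+O((\ln k)^{-1/3})\bigr)\,m(k^{1/m}-1)$$
as $k\to\infty$, uniformly in $m$. No slack is assumed, and job lengths are unrestricted. For $k=1$ and arbitrary deadlines, we obtain ratio $2$ on every number of processors. That algorithm is deterministic for even $m$ and uses one random bit for odd $m$.

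## 1 Introduction

An overloaded scheduler has two reasons to keep a processor free. A denser job may arrive, or a much longer job may arrive just before the current ones finish. Guarding against both at every density takes two processors where one would otherwise do. Is this factor of two necessary?

On one processor the optimal deterministic ratio is $(1+\sqrt k)^2$ [3, 9]. For $m$ processors, Koren and Shasha [8] proved the lower bound $\frac{k}{k-1}m(k^{1/m}-1)$ and gave the algorithm MOCA, which assigns two processors to each band of densities. Its guarantee tends to $2\ln k+3$ as $m\to\infty$, while the lower bound tends to $\frac k{k-1}\ln k$. We match the lower bound up to a factor $1+o(1)$ as $k\to\infty$, for all $m$ at once.

**One buffer for all densities.** Nearly all processors sell time at a price that grows exponentially with their load. A job may afford this price and yet need to start while they are all occupied. It then runs its first part on a small shared buffer. If the buffer refuses the job, every buffer processor carries comparable value. That value pays for a short extension of the congested period, and no offline schedule can complete the refused job without paying for it in the extended period.

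**Uniform density.** At $k=1$ the difficulty is different: the optimum may move a flexible job out of a congested period. We guarantee completion to a set of jobs that would fit on half the processors if each ran as late as possible. Whenever a job that will be lost is present, that half performs work which the optimum cannot move.

### 1.1 Related work

To our knowledge, MOCA [8] gives the best previous guarantee for general $k$ on many processors. Exponential prices for admission control are due to Awerbuch, Azar and Plotkin [1]; without cancellation, their guarantee also depends on job durations. Our reservations maintain a staircase profile, as in Sahni's algorithm for due dates [11]. Cancelling work only for a much more valuable job, and charging refused jobs to an extension of a busy period, are familiar on one processor [3, 9, 13]. The new step is to share one buffer among all densities, so that it occupies a vanishing fraction of the system. Schwiegelshohn and Schwiegelshohn [12] obtain ratios of a similar algebraic form in a different model, with uniform density, slack and commitment.

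For $k=1$, no deterministic algorithm beats $4$ on one processor or $2$ on two [3]. When every job must start at its release, ratio $2$ is known for even $m$ (see [14]), and with one random bit for $m=1$ [5]. The randomized lower bound for $m=1$ is $1+\ln2$ [4]. With arbitrary deadlines, the Safe-Risky algorithm attains $2$ on two processors [7], and two processors with migration can match a one-processor optimum [6].

We use the safe/risky division of [7], the rule of Bar-Noy et al. [2] that reserves half the capacity for the latest deadlines, and the alternation of roles in [5]. For arbitrary deadlines, the best previous bounds we know are $4$ for $m=1$, even with randomization, and MOCA's limit $3$ for large $m$.

## 2 Model and Main Guarantees

A job $j$ has release time $r_j\ge0$, deadline $d_j$, length $p_j>0$ and value $v_j\in[p_j,kp_j]$. All four are revealed at $r_j$, and $k$ is known in advance. The job has *window* $W_j=[r_j,d_j)$, *latest start* $\ell_j=d_j-p_j\ge r_j$ and *density* $v_j/p_j$.

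Preemption and migration are free, but a job uses at most one processor at a time. It earns $v_j$ if it receives $p_j$ units of processing within $W_j$, and nothing otherwise. Inputs are finite, and $|S|$ denotes the measure of a set of times.

**Definition 1 (Competitive ratio).** An algorithm is $R$-competitive if $\mathrm{OPT}\le R\cdot\mathrm{ALG}$ on every input, where $\mathrm{OPT}$ is the best offline value on $m$ processors. For a randomized algorithm, $\mathrm{ALG}$ is the expected value on a fixed input. Let $R^*(m,k)$ be the infimum of $R$ over deterministic algorithms.

Write $\theta=k^{1/m}$ and $L=m(\theta-1)$.

**Theorem 1 (Optimal ratio).** There are absolute constants $c$ and $k_0$ such that, for all $m\ge1$ and $k\ge k_0$,
$$L\ \le\ R^*(m,k)\ \le\ \bigl(1+c(\ln k)^{-1/3}\bigr)L .$$

**Corollary 1 (Many processors).** If $k\to\infty$ and $m/\ln k\to\infty$, then $R^*(m,k)=(1+o(1))\ln k$.

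**Theorem 2 (Uniform density).** For $k=1$ and every $m\ge1$ there is a $2$-competitive algorithm. It is deterministic if $m$ is even and uses one fair bit if $m$ is odd.

| Scope (arbitrary deadlines) | Previous guarantee | This paper |
|---|---|---|
| $m\gg\ln k$, $k\to\infty$ | $(2+o(1))\ln k$ | $(1+o(1))\ln k$, optimal |
| $k=1$, large even $m$ | about $3$ | $2$ |
| $k=1$, $m=1$, randomized | $4$ | $2$ |

Section 3 proves the lower bound in Theorem 1, and Sections 4 and 5 prove the upper bound. Section 6 and Appendix A prove Theorem 2.

## 3 The Universal Lower Bound

The following bound is due to Koren and Shasha [8]. We include a proof to keep Theorem 1 self-contained.

**Theorem 3.** For $k>1$, $R^*(m,k)\ge\frac{k}{k-1}L$.

*Proof.* Fix a deterministic algorithm and a large integer $n$. Every job will have $p_j=d_j-r_j$. A job of *level* $i\in\{0,\dots,m\}$ has density $\theta^i$. The algorithm *holds* $j$ at $t\in(r_j,d_j)$ if it has processed $j$ for $t-r_j$ units. Let $c_i(t)\le m$ count the held jobs of level at most $i$.

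The adversary runs $\mathrm{Play}(0,[0,1))$. In a call $\mathrm{Play}(i,I)$, a *batch* is $m$ level-$i$ jobs whose window runs from the present to the end of $I$. The call begins by releasing a batch. If $i=m$, it does nothing more, and all of $I$ is *quiet*. Otherwise it divides $I$ into $n^2$ equal slots. At the start $t$ of each slot after the first, it acts as follows.

- If $c_i(t)>i$, it calls $\mathrm{Play}(i+1,\cdot)$ on this slot.
- If $c_i(t)\le i$ and its last batch is at least $n$ slots old, it releases a new batch.
- Otherwise it stops, and the rest of $I$ is quiet.

For $i<m$, call a slot *bad* in three cases: it starts with a batch; it contains both a recursive call and a time with $c_i\le i$; or it lies between the last batch and the quiet part.

A call releases at most $n$ batches. Since $c_i$ cannot increase between batches, there is at most one slot of the second kind per batch. Fewer than $n$ slots are of the third kind. Calls of equal level are disjoint, so all bad slots together have measure at most $3m/n$.

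The offline schedule runs the last batch of every call that has a quiet part and is not inside a bad slot. The window of such a batch consists of bad slots and the quiet part of its call, so these windows are disjoint.

A time $t\in[0,1)$ outside all bad slots lies in the quiet part of one such call, say of level $i$. The offline schedule earns at rate $m\theta^i$ there. The algorithm holds no job above level $i$, and
$$c_i(t)\le i,\qquad c_s(t)\ge s+1\quad(s<i).$$
So it holds at most $i$ jobs, and the $(s+1)$-st lowest of them has level at most $s$. Their total density is at most
$$\sum_{s<i}\theta^s=\frac{\theta^i-1}{\theta-1}\le\frac{1-1/k}{L}\,m\theta^i .$$

A completed job is held throughout the interior of its window. Integrating gives
$$\mathrm{ALG}\le\frac{1-1/k}{L}\,\mathrm{OPT}+\frac{3m^2k}{n}.$$
The first batch shows that $\mathrm{OPT}\ge m$. Let $n\to\infty$. ∎

## 4 The Price-and-Buffer Mechanism

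Each job is *admitted* or *rejected* at its release, and simultaneous releases are handled one at a time. An admitted job is completed unless it is later *cancelled*. Let $A$ be the total value of admitted jobs, including cancelled ones.

### 4.1 The buffer

A buffer has $H\ge1$ processors and a parameter $\varepsilon\in(0,1)$. At its release, job $j$ may request a *piece*: one interval of length $x_j>0$ that starts in $[r_j,\ell_j]$.

For buffer processor $h$, let $E_h$ be the end of its most recently assigned piece, initially $0$. Let $Q_h$ be the set of uncancelled jobs with an unfinished piece on $h$. A request is handled by the first rule that applies.

1. If some $E_h\le\ell_j$, assign the piece to $h$, starting at $\max\{r_j,E_h\}$.
2. If some $Q_h$ has total value at most $\varepsilon v_j$, cancel all its jobs and assign the piece to $h$, starting at $r_j$.
3. Refuse the request.

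Every job that receives a piece will be admitted, and there will be no other cancellations. Each admission therefore cancels at most an $\varepsilon$ fraction of its own value, so
$$\mathrm{ALG}\ge(1-\varepsilon)A.\tag{1}$$

Let $Z$ be the union of all pieces ever assigned, including the whole of each cancelled piece.

**Lemma 1 (Paying for refusals).** Suppose that all requesting jobs have density at most $K$, and that the jobs receiving pieces have total value $V$. There is a set $Z^*\supseteq Z$ with
$$K\,|Z^*\setminus Z|\le \frac{V}{\varepsilon H}$$
such that $K|O\cap Z^*|\ge v_j$ for every refused job $j$ and every $O\subseteq W_j$ with $|O|=p_j$.

*Proof.* For each maximal interval $B$ of $Z$, let its *ledger* $V_B$ be the total value of the jobs whose pieces lie in $B$, cancelled or not. Extend $B$ to the right by $V_B/(\varepsilon HK)$, and let $Z^*$ be the union of the extended intervals. The ledgers sum to $V$, which gives the first assertion.

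Suppose that $j$ is refused. At that moment every $h$ has $E_h>\ell_j\ge r_j$, and every $Q_h$ has value above $\varepsilon v_j$. A piece starts either at its job's release or at the end of the preceding piece. Hence the pieces of $Q_h$ form one interval containing $[r_j,E_h)$.

All $H$ of these intervals contain $r_j$, so they lie in the same $B$. Thus $V_B>\varepsilon Hv_j$, and $B$ ends after $\ell_j$. Consequently
$$[\,r_j,\ \ell_j+v_j/K)\subseteq Z^*.$$
Since $v_j/K\le p_j$, the rest of $W_j$ has length $p_j-v_j/K$. Therefore $|O\cap Z^*|\ge v_j/K$. ∎

### 4.2 Priced reservations

Choose an integer $1\le H<m$ and a number $\delta>0$. Use $H$ processors as a buffer and the other $M=m-H$ as *main* processors. Put
$$\sigma=(1+k/\delta)^{1/M},\qquad \pi(n)=\delta(\sigma^n-1).$$
Then
$$\pi(0)=0,\qquad\pi(M)=k,\qquad\pi(n+1)-\pi(n)=(\sigma-1)(\pi(n)+\delta).\tag{2}$$

Each admitted job reserves a set of times on the main processors. The *load* $N(\tau)$ counts the reservations containing $\tau$. Reservations are never removed; that of a cancelled job is simply left unused. We maintain that $N\le M$ and that $N$ is nonincreasing from the current time onward.

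**Algorithm 1.** At the release of $j$:

1. Let $T$ be the first time $\tau\ge r_j$ with $N(\tau)<M$. If $d_j\le T$, reject $j$.
2. Put $x_j=\max\{0,T-\ell_j\}$ and $s=\ell_j+x_j\in[T,d_j)$. If $\int_s^{d_j}\pi(N(\tau))\,d\tau>v_j$, reject $j$.
3. If $x_j>0$, request a piece of length $x_j$. If it is refused, reject $j$.
4. Admit $j$. Let $[a,b)=\{\tau\in[T,d_j):N(\tau)=N(s)\}$, and reserve
$$S_j=[a,\ a+b-s)\ \cup\ [b,d_j).$$

Thus $S_j$ is obtained from $[s,d_j)$ by sliding its first part to the left end of the same load level.

**Lemma 2 (Feasibility and price growth).** Algorithm 1 maintains both properties of $N$ and completes every admitted job that is not cancelled. Admitting $j$ increases $\int\pi(N)$ by at most $(1+\delta)(\sigma-1)v_j$.

*Proof.* Let $n=N(s)<M$ before the reservation. Afterward the load is:

- unchanged, and at least $n+1$, on $[r_j,a)$;
- equal to $n+1$ on $[a,a+b-s)$;
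- equal to $n$ on the rest of $[a,b)$;
- nonincreasing and at most $n$ from $b$ onward.

Both properties follow.

At most $M$ reservations contain any time, so the main processors can execute them with migration. If $x_j>0$, the piece starts by $\ell_j$ and therefore lies in $[r_j,T)$, whereas $S_j\subseteq[T,d_j)$. Also $x_j+|S_j|=p_j$. So an uncancelled job is completed and never runs on two processors at once.

Sliding within a level preserves the price. With the old load we therefore have $\int_{S_j}\pi(N)=\int_s^{d_j}\pi(N)\le v_j$. By (2), the increase is at most $(\sigma-1)(v_j+\delta|S_j|)$, and $|S_j|\le p_j\le v_j$. ∎

## 5 Why a Small Buffer Gives the Optimal Ratio

Call a function $y\ge0$ a *certificate* if $\int_Oy\ge v_j$ for every rejected job $j$ and every $O\subseteq W_j$ with $|O|=p_j$. Define
$$\Phi(\alpha,\beta)=\bigl(\sqrt{\alpha+\beta}+\sqrt\beta\bigr)^2 .$$

**Lemma 3 (From certificates to ratios).** Let $\alpha,\beta>0$. Suppose that, for every $\varepsilon$ and every input, (1) holds and some certificate satisfies $A+m\int y\le(\alpha+\beta/\varepsilon)A$. Then one choice of $\varepsilon$ gives ratio $\Phi(\alpha,\beta)$.

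*Proof.* The optimum earns at most $A$ from admitted jobs. For each rejected job that it completes, take $O$ to be the set of times at which it runs that job. Any time lies in at most $m$ such sets, so $\mathrm{OPT}\le A+m\int y$. By (1), the ratio is at most
$$\frac{\alpha+\beta/\varepsilon}{1-\varepsilon}=\frac{\alpha+\beta}{1-\varepsilon}+\frac\beta\varepsilon .$$
Take $\varepsilon=\sqrt\beta/(\sqrt{\alpha+\beta}+\sqrt\beta)$. ∎

**Theorem 4 (Explicit guarantees).** For all integers $1\le H<m$ and all $\delta>0$,
$$R^*(m,k)\le\Phi\Bigl(1+m(1+\delta)\bigl((1+k/\delta)^{1/(m-H)}-1\bigr),\ \frac mH\Bigr).\tag{3}$$
For all $m\ge1$,
$$R^*(m,k)\le\Phi(1+m\theta,\ m).\tag{4}$$

*Proof.* For (3), run Algorithm 1. Let $\bar N$ be the final load, which dominates every earlier load. Take $Z^*$ from Lemma 1 with $K=k$, and put
$$y=\pi(\bar N)+k\,\mathbf 1_{Z^*\setminus Z}.$$
Every piece lies in times of load $M$, so $y\ge k$ on all of $Z^*$. Let $j$ be rejected, and let $O\subseteq W_j$ have measure $p_j$.

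- If $j$ is rejected in step 1, then $y\ge k$ on $W_j$, so $\int_Oy\ge kp_j\ge v_j$.
- If $j$ is rejected in step 2, let $N$ be the load at that moment. It is nonincreasing on $W_j$, so $\int_Oy\ge\int_{\ell_j}^{d_j}\pi(N)>v_j$.
- If $j$ is rejected in step 3, Lemma 1 gives $\int_Oy\ge v_j$.

Thus $y$ is a certificate. Lemmas 1 and 2 give
$$\int y\le(1+\delta)(\sigma-1)A+\frac{A}{\varepsilon H},$$
and Lemma 3 proves (3).

For (4), partition the jobs into $m$ classes, with the densities of class $i$ in $[\theta^{i-1},\theta^i]$. Give each class its own one-processor buffer. Every job requests a piece of length $p_j$ and is admitted exactly when it receives one.

Apply Lemma 1 to class $i$ with $K=\theta^i$, obtaining $Z_i\subseteq Z_i^*$. Then $y=\sum_i\theta^i\mathbf 1_{Z_i^*}$ is a certificate. A class-$i$ job has $\theta^ip_j\le\theta v_j$, so $\int y\le\theta A+A/\varepsilon$. Lemma 3 proves (4). ∎

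Separate classes suffice when $\theta$ is large. The shared buffer handles the remaining range, which includes Corollary 1.

*Proof of Theorem 1.* Theorem 3 gives the lower bound. For the upper bound, put
$$U=\ln k,\qquad \eta=U^{-1/3},\qquad u=U/m=\ln\theta .$$
All estimates below hold once $U$ exceeds an absolute constant. It suffices to obtain
$$\alpha\le(1+O(\eta))L,\qquad\beta=O(\eta^2)L,\tag{5}$$
since then $\Phi(\alpha,\beta)\le(1+O(\eta))L$.

*Case $\theta\ge\eta^{-2}$.* Use (4). Here $\beta=L/(\theta-1)$ and $\alpha\le L+2\beta$, so (5) holds.

*Case $\theta<\eta^{-2}$.* Now $u<\ln U$ and $m>U/\ln U$. Put $z=\eta/(1+u)$, and use (3) with $\delta=\eta$ and $H=\lceil zm\rceil$. For large $U$ we have $zm\ge1$, $\eta\le1/6$ and $\ln(2/\eta)\le zU$. Hence $H\le2zm\le m/3$, and
$$\ln\sigma\le\frac{U+\ln(2/\eta)}{m-H}\le u(1+z)(1+4z)\le u+6uz .$$
Since $6uz\le6\eta\le1$, this gives $\sigma\le\theta(1+12uz)$. The inequality $e^u\ge1+u$ gives $\theta u/(1+u)\le\theta-1$. Therefore
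$$\sigma-1\le(1+12\eta)(\theta-1),\qquad \alpha\le1+(1+\eta)(1+12\eta)L .$$
Finally, $L\ge m(u+u^2/2)\ge U(1+u)/2$. So $1\le2\eta^3L$ and
$$\beta=\frac mH\le\frac{1+u}{\eta}\le\frac{2L}{\eta U}=2\eta^2L .$$
This proves (5). ∎

**Cancellation fees.** Suppose that cancelling an admitted job costs $f$ times its value. The net reward is at least $(1-(1+f)\varepsilon)A$, so the ratio becomes $\Phi(\alpha,(1+f)\beta)$. For every fixed $f$ this is still $(1+o(1))L$.

## 6 Ratio Two at Uniform Density

Now $v_j=p_j$. This section treats $m=2g$, and Appendix A treats $m=2g+1$.

A job is *active* from its release until it is completed or removed. At time $t$, an active job with remaining length $q_j$ has *lazy interval* $[\lambda_j,d_j)$, where $\lambda_j=d_j-q_j$. This interval only shrinks. The job is *urgent* if $\lambda_j=t$. An urgent job that keeps running stays urgent and finishes exactly at its deadline.

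We maintain a set $P$ of *protected* active jobs such that no point lies in more than $g$ of their lazy intervals. A job leaves $P$ only on completion.

An *event* is a release, a completion, a job becoming urgent, or the current time or some $\lambda_j$ reaching the deadline of a released job. Each kind occurs a bounded number of times per job or pair of jobs, so there are finitely many events.

**Algorithm 2.** At every event:

1. Enlarge $P$ until no active job can be added.
2. While more than $g$ unprotected jobs are urgent, remove one of them with the earliest deadline.
3. Until the next event, run all urgent jobs. If some active job is unprotected, let $d^*$ be the earliest unprotected deadline, and ensure that $g$ protected jobs with $\lambda_j<d^*$ run. Fill any idle processors with other active jobs.

Step 3 is possible. By maximality, some point in the lazy interval of the job defining $d^*$ lies in $g$ protected lazy intervals. Hence at least $g$ protected jobs have $\lambda_j<d^*$. At most $g$ protected jobs are urgent, and they satisfy this inequality too, so they can be included among the chosen $g$. The unprotected urgent jobs need at most $g$ further processors. In particular, every job that is not removed is completed.

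### 6.1 Anchored work

Let $C$ be the union of the windows of removed jobs and the times at which some active job waits. Put $\gamma_j=\min\{p_j,|W_j\setminus C|\}$. Any schedule performs at most $m|C|$ work in $C$, and at most $\gamma_j$ work on $j$ outside $C$. Thus
$$\mathrm{OPT}\le m|C|+\sum_j\gamma_j,\tag{6}$$
and $\gamma_j=0$ for removed jobs.

An active job running at $t\in C$ is *anchored* if $[t,\lambda_j(t))\subseteq C$. An urgent job is therefore anchored at every time of $C$ at which it runs. Let $e_j$ be the processing that $j$ receives in $C$ while active, and let $a_j$ be the anchored part of that processing.

**Lemma 4 (Anchored work counts twice).** A job that stays active until completion satisfies $2p_j-\gamma_j\ge e_j+a_j$.

*Proof.* Let $j$ be anchored at $t$. It runs throughout $[r_j,t)\setminus C$. The interval $[t,\lambda_j(t))$ lies in $C$, and the rest of its window has length $q_j(t)$. Hence $|W_j\setminus C|$ is at most $p_j$ minus the processing received in $C$ before $t$.

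Letting $t$ approach the supremum of the anchored times gives $\gamma_j\le p_j-a_j$. This also holds if there are no anchored times. Now use $p_j\ge e_j$. ∎

*Proof of Theorem 2 for even $m$.* Give a time $t\in C$ one point for each running job that is eventually completed, and a second point if that job is anchored. We show that every $t\in C$ scores at least $m$.

Suppose first that some job active at $t$ is later removed. It is unprotected, so its window contains $[t,d^*)$. The $g$ protected jobs of step 3 are therefore anchored, and they score $2g$.

Otherwise all running jobs are eventually completed. If some job waits, then $m$ jobs run, and they score at least $m$. In the remaining case, $t\in[\tau,d_j)$ for a job $j$ removed at time $\tau$.

Throughout $[\tau,d_j)$, at least $g$ active urgent jobs have deadline at least $d_j$. Indeed, every removal of a job with such a deadline, including that of $j$, leaves at least $g$ of them, and none finishes before $d_j$. These jobs are anchored and score $2g$.

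Integrating over $C$ and applying Lemma 4 gives $2\,\mathrm{ALG}-\sum_j\gamma_j\ge m|C|$. Now (6) finishes the proof. ∎

**Sharpness.** For $m=2$, the ratio is optimal among deterministic algorithms [3]. Inequality (6) also bounds an optimum that is paid for partial processing, and against that benchmark $2$ is optimal for every $m$.

To see this, offer $m$ unit jobs with window $[i(1-\xi),\,i(1-\xi)+1)$ for each $i=0,\dots,2n-1$. Partial processing earns at least $2nm(1-\xi)$. Any schedule completes at most $m$ jobs from two consecutive groups, hence at most $nm$ in all. Let $\xi\downarrow0$.

## 7 Discussion

Theorem 1 determines the leading term of the optimal ratio for every number of processors. It does not determine the lower-order terms, and for moderate $k$ our explicit bounds need not improve on MOCA. The priced reservations use migration; we do not know whether $(1+o(1))\ln k$ is attainable without it. For $k=1$, we do not claim that $2$ is optimal against the ordinary optimum, except for deterministic algorithms on two processors.

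## References

1. B. Awerbuch, Y. Azar and S. Plotkin. Throughput-competitive on-line routing. *FOCS*, 1993.
2. A. Bar-Noy, R. Canetti, S. Kutten, Y. Mansour and B. Schieber. Bandwidth allocation with preemption. *SIAM J. Comput.* 28, 1999.
3. S. Baruah, G. Koren, D. Mao, B. Mishra, A. Raghunathan, L. Rosier, D. Shasha and F. Wang. On the competitiveness of on-line real-time task scheduling. *Real-Time Systems* 4, 1992.
4. L. Epstein and A. Levin. Improved randomized results for the interval selection problem. *Theoret. Comput. Sci.* 411, 2010.
5. S. P. Y. Fung, C. K. Poon and F. Zheng. Improved randomized online scheduling of intervals and jobs. *Theory Comput. Syst.* 55, 2014.
6. C.-Y. Koo, T.-W. Lam, T.-W. Ngan and K.-K. To. Extra processors versus future information in optimal deadline scheduling. *SPAA*, 2002.
7. G. Koren. *Competitive On-Line Scheduling for Overloaded Real-Time Systems*. PhD thesis, New York University, 1993.
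8. G. Koren and D. Shasha. MOCA: a multiprocessor on-line competitive algorithm for real-time system scheduling. *Theoret. Comput. Sci.* 128:75–97, 1994.
9. G. Koren and D. Shasha. $D^{over}$: an optimal on-line scheduling algorithm for overloaded uniprocessor real-time systems. *SIAM J. Comput.* 24, 1995.
10. B. Kalyanasundaram and K. Pruhs. Maximizing job completions online. *J. Algorithms* 49, 2003.
11. S. Sahni. Preemptive scheduling with due dates. *Oper. Res.* 27, 1979.
12. C. Schwiegelshohn and U. Schwiegelshohn. Maximizing online utilization with commitment. arXiv:1904.06150, 2019.
13. G. J. Woeginger. On-line scheduling of jobs with fixed start and end times. *Theoret. Comput. Sci.* 130, 1994.
14. G. Yu and S. H. Jacobson. Online C-benevolent job scheduling on multiple machines. *Optim. Lett.* 12, 2018.

## Appendix A. One random bit for an odd number of processors

Let $m=2g+1$ with $g\ge0$. As in [5, 10], we build two online schedules and let a fair bit select one. Each of these *copies* has $m$ processors. It suffices to show that their values sum to at least $\mathrm{OPT}$.

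The copies process active jobs identically. An unfinished job that leaves the active set can therefore be continued in either one.

### A.1 The algorithm

Besides $P$, keep a nondecreasing *frontier* $D$, initially $0$, and a set $G$ of *guarded* jobs. Guarded jobs are active and unprotected. Their lazy intervals are pairwise disjoint and lie in $[D,\infty)$.

The current time $t$ is *split* if $t<D$. At split times, the last processor of each copy is reserved for jobs that are no longer active. One copy runs a *queue* in order, without idling. The other runs at most one urgent *candidate*. Whenever the queue is empty and a candidate exists, the candidate becomes the only queue entry and the copies exchange roles. No job moves between copies.

At every event:

1. Enlarge $P$ maximally, possibly by taking jobs from $G$. Then enlarge $G$ maximally.
2. While more than $g$ active urgent jobs lie outside $P\cup G$, *select* one such job $j$ with the earliest deadline and remove it from the active set. If $d_j\le D$, or some urgent guarded job has deadline at least $d_j$, discard $j$. Otherwise *escalate*:
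   - Make $j$ the candidate, discarding any previous candidate.
   - Remove every guarded job with $\lambda_i<d_j$ from the active set, and append these jobs to the queue in deadline order.
   - Set $D$ to the latest deadline among $j$ and the appended jobs.
3. Run active jobs as in Algorithm 2, on $2g$ processors at split times and on $m$ processors otherwise. At a non-split time with $G\ne\varnothing$, include the guarded job with the earliest deadline.

An escalation preserves the condition on $G$, because the remaining guarded intervals follow both $d_j$ and the appended intervals.

Step 3 is possible. At a split time no guarded job is urgent. At other times only the earliest guarded job can be urgent, and it has the extra processor.

Appended lazy intervals lie beyond the old frontier. The lazy intervals in the queue are therefore disjoint, ordered, and contained in $[t,D)$. So every queue entry meets its deadline, and every guarded job is completed in at least one copy.

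### A.2 Credit for split times

Call a job *exposed* if it is ever selected, or if it is urgent when appended to the queue. In the second case, its deadline precedes that of the selected job causing the escalation.

Let $C$ be the union of the windows of exposed jobs and the times at which an active job waits. With this $C$, define $\gamma_j$, $e_j$ and $a_j$ as before. Inequality (6) and Lemma 4 still hold.

Let $n_j\in\{0,1,2\}$ be the number of copies that complete $j$. Then $n_j=2$ exactly when $j$ stays active until completion. If $n_j=0$, then $j$ is exposed and $\gamma_j=0$.

If $n_j=1$, let $\Lambda_j$ be the lazy interval of $j$ at the time $\tau$ when it leaves the active set. The interval $[\tau,\lambda_j(\tau))$ lies in the window of a selected job, hence in $C$. Before $\tau$, job $j$ waits only in $C$. Therefore
$$p_j-\gamma_j\ge e_j+|\Lambda_j\cap C|.\tag{7}$$

**Lemma 5 (Split times are paid for).** The split times in $C$ have measure at most $\sum_{j:n_j=1}|\Lambda_j\cap C|$.

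*Proof.* Consider one split period. It begins with an escalation at a time $t_0$ no earlier than the old frontier, and it ends when time reaches $D$.

Let $V$ be the sum of $|\Lambda_j|$ over the jobs that have so far entered the queue, or finished as candidates, in this period. Let $w$ be the remaining length that the current candidate had when selected, or $0$ if there is no candidate. Let $Q$ be the remaining work in the queue. We claim that, throughout the period,
$$V+w\ge D-t_0,\qquad V\ge t-t_0+Q.\tag{8}$$

Just before the first escalation, the second inequality reads $0\ge0$. An escalation by $j$ adds the same amount $\Delta$ to $V$ and $Q$, which preserves it. The escalation also sets $w=d_j-t$, and it leaves $D\le d_j+\Delta$ because every appended interval starts before $d_j$. Hence the new values satisfy
$$V+w\ge(t-t_0)+\Delta+(d_j-t)\ge D-t_0 .$$

Between escalations, $V+w$ and $D$ are constant. While a candidate exists, the queue is running, so $t+Q$ is constant. While none exists, the second inequality follows from the first and $Q\le D-t$. This proves (8).

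At the end of the period there is no candidate, so $V\ge D-t_0$. The intervals $\Lambda_j$ of selected jobs lie in $C$. Those of appended jobs are disjoint subsets of $[t_0,D)$. Summing over the jobs counted in $V$,
$$\sum_j|\Lambda_j\cap C|\ \ge\ V-|[t_0,D)\setminus C|\ \ge\ |[t_0,D)\cap C| .$$
Now sum over all periods. ∎

### A.3 Proof of Theorem 2 for odd $m$

Give a time $t\in C$ the following points:

- one if it is split;
- one for each running active job with $n_j\ge1$;
- one more for each anchored job with $n_j=2$.

By Lemma 4, (7) and Lemma 5, the integral of the score is at most $\sum_j(n_jp_j-\gamma_j)$. We show that the score is always at least $2g+1$.

*Case 1: some exposed job is active at $t$.* This job is unprotected, so $g$ protected jobs are anchored and score $2g$. If $t$ is split, it scores one more. Otherwise the last event had no escalation, and maximality made $G$ nonempty. A guarded job is then running and supplies the last point.

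*Case 2: no exposed job is active at $t$.* Every active job has $n_j\ge1$. Every active urgent job has $n_j=2$, since it can leave the active set unfinished only by being exposed. If some job waits, all processors available to active jobs are busy, and the score is at least $m$.

Otherwise $t\in[\tau,d_j)$ for a job $j$ selected at time $\tau$. Here we use that the remaining window of an urgent appended job lies within that of a selected job. Let $X$ count the active urgent jobs with deadline at least $d_j$. We claim that, throughout $[\tau,d_j)$,
$$X+\mathbf 1[D\ge d_j]\ge g+1.\tag{9}$$

Every selection of a job $i$ with $d_i\ge d_j$, including $j$ itself, establishes (9). It leaves at least $g$ counted jobs outside $P\cup G$. Afterward, either $D\ge d_i$ or an urgent guarded job has deadline at least $d_i$.

A selection with $d_i<d_j$ removes no counted job, since any urgent job that it appends has deadline before $d_i$. Counted jobs do not finish before $d_j$, and $D$ never decreases. This proves (9).

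The counted jobs score $2X$, and $D\ge d_j$ implies that $t$ is split. By (9), the score is at least $2g+1$.

Consequently $\sum_jn_jp_j\ge m|C|+\sum_j\gamma_j\ge\mathrm{OPT}$. The expected value of the chosen copy is half the left side. ∎
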